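\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage{times}

\begin{document}

\title{Model-free and optimal characterization of the magnetic field through atom loss near a narrow Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atom loss near the narrow s-wave Feshbach resonance of $^6$Li can measure the lag of a magnetic field caused by eddy currents. The existing method fits one time constant to the loss after a current step, and needs a model of both the field and the gas. Here we show that neither model is needed. If the gas is insensitive to the field well above the resonance, the loss determines an arbitrary linear response of the field up to a pure delay, whatever the line shape, heating, or molecule formation. For finitely many eddy-current modes, we give null measurements that return every time constant and weight exactly. For a single mode, we bound the sensitivity of every current waveform, and a null measurement with one undershoot pulse attains the bound in the limit of a short probe. Its sensitivity is linear in the ratio of the drive range to the line width, while that of the step fit is at most logarithmic. For published $^6$Li parameters and a fast current driver, the calculated error from detection noise is more than 270 times smaller for the same number of runs.
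\end{abstract}

\maketitle

Near a narrow Feshbach resonance, a molecular state is only weakly coupled to the colliding atoms, and the scattering changes over a very small interval of magnetic field~\cite{Chin2010}. This gives access to a large effective range and to energy-selective collisions~\cite{Hazlett2012,Li2018}, provided that the field at the atoms is known to about a part per million (ppm). Eddy currents make this difficult, because they keep the field moving long after the coil current has settled.

For the 543.3~G resonance of $^6$Li, Chen \textit{et al.} used the three-body loss itself as the field sensor~\cite{Chen2021}. They stepped the current down from a field $B_i=570.99$~G and fitted the loss with a single exponential transient. The fit gave a time constant $\tau=5$~ms, which implies a wait of 54~ms to reach 1~ppm. A later experiment on this resonance likewise allows about 50~ms for tuning the field~\cite{Li2022}. The fit assumes a loss rate that depends only on the instantaneous field, with an exponential profile above the resonance and an empirical Gaussian below it. The real gas, however, has memory. The loss changes its temperature~\cite{Peng2021}, and a sweep across the resonance produces long-lived molecules~\cite{Strecker2003}. Spectroscopic methods for atoms~\cite{Gvozdiovas2026} and qubits~\cite{Rol2020} avoid this problem by using a transition whose dynamics is known.

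In this letter, we remove the model of the gas and the single-exponential assumption, and we find the most sensitive current waveform. We first prove that the loss determines any linear field response up to a delay. We then give exact null conditions for all eddy-current parameters. Finally, we derive the sensitivity limit for one mode and compare it with the step fit. The work is theoretical, and the estimates are evaluations of closed formulas.

Several ideas come from other fields. Boyd and Chua showed that a memoryless nonlinearity between two linear filters is unique up to scalings and delays~\cite{Boyd1983}. The model of Ref.~\cite{Chen2021} has this structure, but a gas with an evolving temperature does not. Our uniqueness proof adapts the common-zero argument of blind channel identification~\cite{Xu1995} to an unknown nonlinear system. Canceling known modes with shaped pulses is standard in control~\cite{Smith1957} and in magnetic resonance, where pre-emphasis is also adjusted by nulling a spin signal~\cite{Jehenson1990,vanVaals1990,Reese2003}. To our knowledge, the uniqueness for a sensor with unknown dynamics and the sensitivity bounds for the loss measurement are new.

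We call the coil current, converted to gauss with the static calibration, the command $u(t)$. It is continuous and differs from $B_i$ only during a finite time. The field at the cloud and its transfer function are
\begin{equation}\label{eq:field}
\begin{split}
B(t)&=B_i+\int_0^\infty [u(t-s)-B_i]\,h(ds),\\
H(p)&=\int_0^\infty e^{-ps}\,h(ds).
\end{split}
\end{equation}
The impulse response $h$ may be any real measure on $[0,\infty)$ with finite total variation and $H(0)=1$. This allows any number of modes, a continuous spectrum, or ringing. Chen \textit{et al.} take $h(ds)=e^{-s/\tau}ds/\tau$ and describe the atom number $N$ by
\begin{equation}\label{eq:rate}
Y\equiv\frac{1}{N^2}-\frac{1}{N_0^2}=\int \ell(B(t))\,dt .
\end{equation}
Here $N_0$ is the initial number and $\ell=L_3/V^2$, with $L_3$ the three-body loss coefficient and $V$ the cloud volume.

We replace Eq.~(\ref{eq:rate}) by an unknown functional $F[B]$, the mean loss signal at the end of a run minus that of a run at constant $B_i$. Its argument is a field history, meaning a continuous function that tends to $B_i$ as $t\to\pm\infty$. All time windows below lie between the preparation and the counting of the atoms. We assume three properties.

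(i) $F$ is continuously differentiable in the maximum norm. A small change of the field therefore gives $\delta F=\int\delta B\,d\chi$, where the response $\chi$ is a finite signed measure that depends on the history.

(ii) There is a field $B_+<B_i$ above which the gas is insensitive, so that $F$ depends on $B(t)$ only through $\min\{B(t),B_+\}$. We say that a history is \emph{confined} to an open interval $J$ if $B(t)>B_+$ for all $t$ outside $J$.

(iii) For every open interval $J$, some history confined to $J$ has $F\neq0$.

Equation~(\ref{eq:rate}) has these properties for any nonzero smooth line that vanishes above $B_+$. They also allow heating, Fermi degeneracy, molecules, and coherent dynamics. Property (ii) idealizes the narrowness of the resonance: at 0.56~$\mu$K, the measured $L_3$ falls by about three orders of magnitude within 60~mG~\cite{Li2022}. Some such property is necessary, since otherwise the filter $h$ could be absorbed into $F$.

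By (ii), $F=0$ for a history that stays above $B_+$. Also, $\chi$ is supported on the compact set where $B(t)\le B_+$, because a small perturbation elsewhere leaves $F$ unchanged. The results below rest on the following detection lemma.

\emph{Let $\rho(t)$ be real, continuous, and not identically zero on an open interval $J$. Then some command produces a history confined to $J$ whose response satisfies $\int\rho\,d\chi\neq0$.}

To prove it, shrink $J$ and change the sign of $\rho$ if needed, so that $J$ is bounded and $\rho>0$ on its closure. Take a history $B$ confined to $J$ with $F[B]\ne0$. Choose a continuous $\psi\ge0$ of compact support that equals $\rho$ on $J$. The history $B+\lambda\psi$ is confined to $J$ for all $\lambda\ge0$. For large $\lambda$ it stays above $B_+$, so that $F=0$. By the mean value theorem, there is a $\lambda$ at which $dF/d\lambda=\int\rho\,d\chi\neq0$.

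It remains to produce such a history with the coils. The histories of Eq.~(\ref{eq:field}) are dense in the maximum norm. Otherwise, by the Hahn-Banach theorem, a nonzero finite measure $\mu$ would annihilate all the functions $B-B_i$, which implies $H(i\omega)\int e^{i\omega t}d\mu=0$ for all real $\omega$. But $H$ is analytic for $\mathrm{Re}\,p>0$, continuous up to the imaginary axis, and not identically zero. By Schwarz reflection it cannot vanish on a segment of that axis. The Fourier transform of $\mu$ then vanishes on a dense set, so $\mu=0$, a contradiction. A close enough approximation to $B+\lambda\psi$ is still confined to $J$, and by (i) it still has $\int\rho\,d\chi\ne0$. This proves the lemma.

Our first result is that the field can be separated from the gas.

\emph{Suppose that two pairs $(h_1,F_1)$ and $(h_2,F_2)$, each obeying (i)--(iii), give the same signal for every command. Then $h_1$ and $h_2$ differ only by a translation in time. If neither has a dead time, then $h_1=h_2$ and $F_1=F_2$.}

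For a command $u$, let $\chi_k^u$ be the response in model $k=1,2$, and define
\begin{equation}
X_k^u(p)=\int e^{pt}\,d\chi_k^u(t).
\end{equation}
Since $\chi_k^u$ has compact support, $X_k^u$ is an entire function of order at most one. Differentiate the equality of the signals along a perturbation $\varphi(t)$ of the command. Letting $\varphi$ tend boundedly to $\cos\omega t$ and to $\sin\omega t$, dominated convergence gives
\begin{equation}\label{eq:cross}
X_1^u(i\omega)H_1(i\omega)=X_2^u(i\omega)H_2(i\omega).
\end{equation}
For any complex $z$, apply the lemma to $\rho=\mathrm{Re}\,e^{zt}$. It shows that, in each model, some command has $X_k^u(z)\ne0$.

Fix a command $v$ with $X_1^v(0)\ne0$, and set $M=X_2^v/X_1^v$. This function is meromorphic. By Eq.~(\ref{eq:cross}), it equals $H_1/H_2$ on a segment of the imaginary axis around the origin. For every command $u$, we thus have $X_2^u=MX_1^u$ on that segment, and by analytic continuation in the whole plane. Given $z$, choosing $u$ with $X_1^u(z)\ne0$ shows that $M$ has no pole at $z$. Choosing $u$ with $X_2^u(z)\ne0$ then shows that $M$ has no zero there. Hence $X_1^v$ and $X_2^v$ have the same zeros, with the same multiplicities.

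By Hadamard's factorization theorem, two entire functions of order at most one with the same zeros differ by a factor $e^{\alpha+t_0p}$~\cite{Boas1954}. Since $M(0)=1$ and $M$ is real on the real axis, $M=e^{t_0p}$ with $t_0$ real. The zeros of $X_1^v$ are isolated, so Eq.~(\ref{eq:cross}) and continuity give
\begin{equation}
H_1(i\omega)=e^{i\omega t_0}H_2(i\omega)
\end{equation}
for all $\omega$. This is the stated translation. If the supports of both $h_k$ begin at $s=0$, then $t_0=0$. In that case $F_1=F_2$ on a dense set of histories, and hence everywhere, which completes the proof. In particular, the data fix the loss profile on both sides of the resonance, and no Gaussian form has to be assumed.

We next turn this uniqueness into a measurement. Take the usual modal form of the eddy currents~\cite{Jehenson1990,vanVaals1990},
\begin{equation}\label{eq:modes}
H(p)=c_0+\sum_{j=1}^n\frac{c_j}{1+p\tau_j},
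\end{equation}
where the number $n$, the distinct time constants $\tau_j>0$, and the weights are unknown, and $c_j\neq0$ for $j\ge1$. A \emph{probe} is a command whose field is confined to $J=(0,t_1)$. We call a waveform $q(t)$ \emph{invisible} if, for every probe, adding a small enough multiple of $q$ leaves the signal unchanged.

\emph{For any gas obeying (i)--(iii), a waveform is invisible if and only if its field vanishes on $J$. Two families of such null tests determine $n$, all $\tau_j$, and all $c_j$.}

If the field of $q$ vanishes on $J$, property (ii) gives an exact null. This holds for every amplitude that keeps the total field above $B_+$ outside $J$, so the amplitude can be many gauss. Otherwise, the lemma, with $\rho$ equal to the field of $q$, supplies a probe that detects it.

The first family is a pulse train sent before the probe, $q(t)=\sum_k a_kq_0(t+kT)$ with $k\ge0$ and $T>0$. The pulse $q_0\ge0$ has any shape and ends by $t=0$. For $t>0$, the field of the train is
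\begin{equation}\label{eq:train}
\delta B(t)=\sum_{j=1}^n c_j\,\xi_j\,P(r_j)\,e^{-t/\tau_j},
\end{equation}
where $r_j=e^{-T/\tau_j}$, $P(r)=\sum_ka_kr^k$, and $\xi_j=\tau_j^{-1}\int q_0(s)e^{s/\tau_j}ds>0$. The exponentials are linearly independent, so the train is invisible exactly when $P(r_j)=0$ for all $j$. The shortest invisible train therefore has $P\propto\prod_j(r-r_j)$, which gives $n$ and every $\tau_j$.

One probe suffices for this test if its response has $X(-1/\tau_j)\ne0$ for all $j$, as holds whenever $\chi$ is nonzero and of one sign. Sending the train earlier by $kT$ multiplies $P(r_j)$ by $r_j^k$. The linear responses for $k=0,\dots,n-1$ then form a Vandermonde system, and they vanish together only if all $P(r_j)=0$.

The second family gives the weights. For $z\neq-1/\tau_j$, let $q=e^{zt}$ on $J$, and choose its earlier part so that
\begin{equation}
\frac{1}{\tau_j}\int_{-\infty}^0q(s)\,e^{s/\tau_j}ds=\frac{1}{1+z\tau_j},\qquad j=1,\dots,n .
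\end{equation}
These conditions involve only the known $\tau_j$ and can always be met by adding a train of $n$ pulses. Mode $j$ then follows $e^{zt}/(1+z\tau_j)$ with no transient, and the field on $J$ is $H(z)e^{zt}$. For complex $z$, the real and imaginary parts are tested separately. The waveform is thus invisible exactly at the zeros $z_k$ of $H$, and its derivatives with respect to $z$ give their multiplicities. With $H(0)=1$, we obtain
\begin{equation}
H(p)=\frac{\prod_k(1-p/z_k)}{\prod_j(1+p\tau_j)},
\end{equation}
whose partial fractions are the weights. No property of the gas enters the positions of these nulls.

We now ask how precisely a time constant can be measured, using the single mode of Ref.~\cite{Chen2021}. The field is then continuous even for rectangular commands, which we also admit. Define the sensitivity $R=\partial F/\partial\ln\tau$ at fixed command. Gaussian detection noise of size $\sigma$ gives the Cram\'er-Rao error $\delta\tau/\tau=\sigma/|R|$ per run. Let the driver cover a range $u_-\le u\le u_-+D$, and let $\|\chi\|$ be the total variation of the response.

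\emph{Every command and every gas obey}
\begin{equation}\label{eq:bound}
|R|\le\frac{D}{e}\,\|\chi\| .
\end{equation}
\emph{If $\chi$ has one sign, the null measurement below reaches this bound to within a factor $e^{-t_1/\tau}$.}

To derive the bound, write $f(x)=[u(t-\tau x)-u_-]/D$, so that $0\le f\le1$. Differentiating Eq.~(\ref{eq:field}) gives
\begin{equation}
\frac{\partial B(t)}{\partial\ln\tau}=D\int_0^\infty(x-1)\,e^{-x}f(x)\,dx .
\end{equation}
The positive and negative parts of $(x-1)e^{-x}$ each integrate to $1/e$. Hence $|\partial B/\partial\ln\tau|\le D/e$, and integrating against $\chi$ gives Eq.~(\ref{eq:bound}).

To reach it, choose a parking field $B_p$ slightly above $B_+$. Set $U=D/e$, and place the drive range so that $u_-=B_p-U$ and $B_i=B_p+(e-1)U$. In a test run, the command drops from $B_i$ to $u_-$ for $-T<t<0$. In a reference run, the field has settled at $B_p$ before $t=0$. From $t=0$ on, both runs receive the same probe command. In the test run, the field falls monotonically to $B_p+\beta$ at $t=0$, where
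\begin{equation}\label{eq:beta}
\beta=U\left(e^{1-T/\tau}-1\right).
\end{equation}
Afterward the two fields differ by $\beta e^{-t/\tau}$. As long as $B_p+\beta>B_+$, property (ii) shows that the difference of the two signals is a function $\Phi(\beta)$ with $\Phi(0)=0$. The losses are therefore exactly equal at $T=\tau$ for every gas, so the pulse length at the null is the time constant itself. There $\partial\beta/\partial\ln\tau=U$, and the difference signal has the sensitivity
\begin{equation}\label{eq:Rnull}
R_{\mathrm{null}}=\frac{D}{e}\int e^{-t/\tau}\,d\chi .
\end{equation}
If $\chi$ has one sign, this gives $|R_{\mathrm{null}}|\ge(D/e)\,e^{-t_1/\tau}\|\chi\|$, as claimed. The null can be located by starting with a small $U$ and raising it as the estimate of $\tau$ improves.

For a comparison with the step fit, we grant that fit its own model, Eq.~(\ref{eq:rate}), with the line known exactly. Then $F=Y$ and $d\chi=\ell'(B(t))\,dt$. Let $0\le\ell\le\ell_m$, and define the line width $w=\ell_m/\max|\ell'|$. We take the line to be narrow, in the sense that $w\le D$ and $\int\ell\,dB\le\ell_m(B_i-B_+)$. We also take its steepest point $B_*$ to lie on the high-field flank, with $\ell'\le0$ above it.

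For the probe, keep the command at $u_-$ until the field has fallen by $b=B_p-B_*$. This happens when $e^{-t/\tau}=1-b/U$. Hold the command at $B_*$ for a time $t_h$, and then return it to $B_i$. Entry and exit take a time of order $\tau b/U$, so $t_1\approx t_h$. Since $\ell'\le0$ throughout, the hold alone gives a lower bound on Eq.~(\ref{eq:Rnull}),
\begin{equation}\label{eq:lower}
|R_{\mathrm{null}}|\ge\ell_m\tau\,\frac{D/e-b}{w}\left(1-e^{-t_h/\tau}\right).
\end{equation}
An error in the design of the probe changes this slope but not the position of the null.

The step sequence instead holds the command at a value $B_f$ for a time $t$ and then returns it to $B_i$. With $x=t/\tau$, the lowest field is $B_t=B_f+(B_i-B_f)e^{-x}$, and
\begin{equation}
\begin{split}
Y&=\int_0^t\ell(B(s))\,ds+Y_r,\\
Y_r&=\tau\int_{B_t}^{B_i}\frac{\ell(B)\,dB}{B_i-B},
\end{split}
\end{equation}
where $Y_r$ is the loss during the return. Because $Y/\tau$ depends on $\tau$ only through $x$, we have $R_{\mathrm{step}}=Y-t\,\partial_tY$. Using $\partial_tY_r=\ell(B_t)/(e^x-1)$, this becomes
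\begin{equation}
R_{\mathrm{step}}=\int_0^t[\ell(B(s))-\ell(B_t)]\,ds+Y_r-\frac{\tau x\,\ell(B_t)}{e^x-1}.
\end{equation}
Both $Y_r$ and the subtracted term lie between $0$ and $\ell_m\tau$. Since $0\le B(s)-B_t\le De^{-s/\tau}$, the integrand is at most $\ell_m\min\{1,(D/w)e^{-s/\tau}\}$ in magnitude. Therefore, for every target field and every hold time,
\begin{equation}\label{eq:step}
|R_{\mathrm{step}}|\le\ell_m\tau\left[2+\ln(D/w)\right].
\end{equation}
Equations~(\ref{eq:lower}) and (\ref{eq:step}) give the gain
\begin{equation}\label{eq:gain}
\frac{|R_{\mathrm{null}}|}{|R_{\mathrm{step}}|}\ge\frac{(D/e-b)\left(1-e^{-t_h/\tau}\right)}{w\left[2+\ln(D/w)\right]} .
\end{equation}
A plain step lets nearly all of the transient decay before the atoms linger on the line. The undershoot holds them on the line while the field is still most sensitive to $\tau$.

We evaluate the gain with the values of Ref.~\cite{Chen2021}: $B_i=570.99$~G, $B_*\approx543.27$~G, and $w=2.3$~mG, the reported $1/e$ width of the exponential flank. Choosing $b=0.1$~G gives $U=16.1$~G and $D=43.7$~G. For $t_h=3\tau$, the right-hand side of Eq.~(\ref{eq:gain}) exceeds 550. Spending half of the runs on the reference doubles the error, which leaves an improvement of more than 270 at equal $\sigma$ and an equal number of runs. Holding the field one width farther out on the flank would divide both numbers by $e$.

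Three practical effects should be noted. First, property (ii) is not exact. Suppose that in each run the true signal differs by at most $\eta$ from one that obeys it, and that $|\Phi'|\ge\kappa$ between $0$ and $\beta$. At an observed null we then have $|\beta|\le2\eta/\kappa$, while $T/\tau=1-\ln(1+\beta/U)$. The slope $\kappa$ is measured by detuning $T$. It is of order $F/w$ on the flank, so a relative error in the loss is reduced by a factor of order $w/U\sim10^{-4}$. Second, a field jitter $\delta B$ between runs adds an error of order $\delta B/U$ for $t_h\lesssim\tau$. This is about $10^{-4}$ per comparison for the 1.6~mG stability of Ref.~\cite{Li2022}, and it is not included in the gain. Third, the numbers assume that the current switches quickly compared with $\tau$, whereas the driver of Ref.~\cite{Chen2021} settles in 5.4~ms. For a slower driver the null remains exact, and its condition is $\int q(s)e^{s/\tau}ds=0$, with $q$ the measured difference of the two commands. A pause $t_d$ before the probe multiplies the sensitivity by $e^{-t_d/\tau}$, which is 0.34 for 5.4~ms.

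The same calibration also removes the lag. Let $P$ be the polynomial of the shortest invisible train, and split a step from $B_i$ to $B_f$ into fractions $a_{n-k}/P(1)$ applied at the times $kT$, $k=0,\dots,n$. For $t>nT$, the residual of mode $j$ is proportional to $P(r_j)=0$, so the field equals $B_f$ exactly. This is the familiar input shaping~\cite{Smith1957}, now calibrated with no model of the gas. For one mode and a fast driver, it replaces the 54~ms wait by a single 5~ms pulse. By Eq.~(\ref{eq:beta}), landing within 1~ppm requires $\delta\tau/\tau\approx3\times10^{-5}$, which shows why the higher sensitivity is needed.

In summary, the loss near a narrow Feshbach resonance determines the whole linear response of the magnetic field, up to a delay, even when the dynamics of the gas is unknown. Null tests give all eddy-current time constants and weights. For one mode, an undershoot pulse reaches the sensitivity limit with a short probe and improves the scaling from $\ln(D/w)$ to $D/w$. The general uniqueness result concerns noise-free data and commands of unrestricted amplitude, and our quantitative error bounds are for a single mode. All results assume a linear, reproducible field response, which excludes magnetic hysteresis. The method needs only the existing coils and atom counting, and it should give access to the early-time loss and molecule formation that the settling of the field now hides.

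\begin{thebibliography}{99}

\bibitem{Chin2010} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).

\bibitem{Hazlett2012} E. L. Hazlett, Y. Zhang, R. W. Stites, and K. M. O'Hara, Phys. Rev. Lett. \textbf{108}, 045304 (2012).

\bibitem{Li2018} J. Li, J. Liu, L. Luo, and B. Gao, Phys. Rev. Lett. \textbf{120}, 193402 (2018).

\bibitem{Chen2021} Y. Chen, S. Peng, H. Gong, X. Zhang, J. Li, and L. Luo, Phys. Rev. A \textbf{103}, 063311 (2021); arXiv:2102.11470.

\bibitem{Li2022} J. Li, S. Peng, Y. Xu, S. Kuang, and L. Luo, arXiv:2212.08257.

\bibitem{Peng2021} S. Peng, H. Liu, J. Li, and L. Luo, arXiv:2107.07078.

\bibitem{Strecker2003} K. E. Strecker, G. B. Partridge, and R. G. Hulet, Phys. Rev. Lett. \textbf{91}, 080406 (2003).

\bibitem{Gvozdiovas2026} E. Gvozdiovas \textit{et al.}, arXiv:2603.06988.

\bibitem{Rol2020} M. A. Rol \textit{et al.}, Appl. Phys. Lett. \textbf{116}, 054001 (2020).

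\bibitem{Boyd1983} S. Boyd and L. O. Chua, IEEE Trans. Circuits Syst. \textbf{30}, 648 (1983).

\bibitem{Xu1995} G. Xu, H. Liu, L. Tong, and T. Kailath, IEEE Trans. Signal Process. \textbf{43}, 2982 (1995).

\bibitem{Smith1957} O. J. M. Smith, Proc. IRE \textbf{45}, 1249 (1957).

\bibitem{Jehenson1990} P. Jehenson, M. Westphal, and N. Schuff, J. Magn. Reson. \textbf{90}, 264 (1990).

\bibitem{vanVaals1990} J. J. van Vaals and A. H. Bergman, J. Magn. Reson. \textbf{90}, 52 (1990).

\bibitem{Reese2003} T. G. Reese, O. Heid, R. M. Weisskoff, and V. J. Wedeen, Magn. Reson. Med. \textbf{49}, 177 (2003).

\bibitem{Boas1954} R. P. Boas, \textit{Entire Functions} (Academic Press, New York, 1954), Chap.~2.

\end{thebibliography}

\end{document}
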